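\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\trop}{trop}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title[DIVISIBILITY OF A FILTRATION OF $CH_{0}$]{ON THE DIVISIBILITY OF A FILTRATION OF $CH_{0}$ FOR AN ABELIAN VARIETY OVER A $p$-ADIC FIELD}
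\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{small}\textbf{Abstract:} Let $A$ be an abelian variety over a finite extension of $\Q_{p}$ and let $F^{r}$ be Gazaki's filtration of $CH_{0}(A)$. Gazaki conjectured that $F^{3}$ is divisible when $A$ has semi-ordinary reduction. We determine to what extent this is true, with no ordinarity assumption. If $A$ has split semi-abelian reduction, we prove that $F^{3}$ is the direct sum of a divisible group and a group killed by $2$, and that Bloch's vanishing theorem for Pontryagin products holds integrally. The second summand can be nonzero.\\
For non-split reduction the conjecture can fail at any prime $\ell$. For odd $\ell$, it holds for all powers of $A$ over all finite extensions if and only if the groups $H^{1}$ of the period lattice over these extensions have no $\ell$-torsion.
\end{small}
\vspace{12pt}

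\section{Introduction}
In \cite{Ga1}, Gazaki attached to an abelian variety $A$ over a field $k$ a descending filtration $F^{r}$ of $CH_{0}(A)$. Its second step is the Albanese kernel. Once $r!$ is inverted, its $r$-th graded piece is the symmetric quotient $S_{r}(k;A)$ of the Somekawa group $K(k;A,\dots,A)$. It contains the filtration $G^{r}$ generated by the traces of Pontryagin products
$$([a_{1}]-[0])\star\dots\star([a_{r}]-[0]),$$
which goes back to Bloch \cite{Bl}.

Suppose now that $k$ is a finite extension of $\Q_{p}$. Since $k$ has cohomological dimension $2$, one expects that nothing beyond the second graded piece is visible modulo an integer. The last remark of \cite{Ga1} makes this precise: it conjectures that $F^{3}$ is divisible whenever $A$ has semi-ordinary reduction. This is the step missing from the computation of the kernel of the Brauer-Manin pairing in that paper. It is also closely tied to the conjecture of Colliot-Th\'el\`ene \cite{CT}, according to which the Albanese kernel is the direct sum of a finite and a divisible group.

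The evidence came from Raskind and Spiess \cite{RS}, whose results imply that the quotients $F^{r}/F^{r+1}$, $r\geq 3$, are divisible for split semi-ordinary reduction. This does not suffice, because the filtration is known to terminate only after $\otimes\Q$. Gazaki later showed, for good ordinary reduction and odd $p$, that $F^{3}$ is the direct sum of a divisible group and a torsion group (\cite{Ga2}, see also \cite{Ga3}). Gazaki and Leal \cite{GL} extended the method of \cite{RS} to products of elliptic curves with one supersingular factor. Away from $p$ there is the general finiteness theorem of Saito and Sato \cite{SS}.

In this paper we settle Gazaki's conjecture. Ordinarity turns out to play no role. What matters is the prime $2$ and the Galois action on the toric part of the reduction.

\subsection{Main Results:}
We begin with the split case, where the abelian part of the reduction is arbitrary, for instance supersingular.
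\begin{thm}\label{split} Let $A$ be an abelian variety of dimension $g$ over a $p$-adic field $k$, having split semi-abelian reduction. Then:
\begin{enumerate}
\item $F^{2}=G^{2}$.
\item The group $G^{r}$ is divisible for every $r\geq 3$, and $G^{g+1}=0$.
\item $F^{3}$ is the direct sum of $G^{3}$ and a group killed by $2$. In particular $F^{3}\otimes\Z[\frac{1}{2}]$ is divisible.
\end{enumerate}
\end{thm}
The prime $2$ is a true exception.
\begin{prop}\label{two} Over every $p$-adic field there is an abelian surface with split multiplicative reduction for which $F^{3}$ is not contained in $2CH_{0}(A)$.
\end{prop}
When the reduction is semi-abelian but not necessarily split, $A$ is analytically a quotient $\widetilde{A}/\Lambda$ of a semi-abelian variety by a lattice with unramified Galois action. For a prime $\ell$, possibly equal to $p$, consider the condition
$$(H_{\ell})\qquad H^{1}(L,\Lambda)\text{ has no element of order }\ell\text{, for every finite extension }L/k.$$
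It holds, for example, if $\Lambda$ is a permutation module or if $\ell$ does not divide the order of the image of Galois.
\begin{thm}\label{criterion} Let $A$ be an abelian variety over a $p$-adic field $k$, having semi-abelian reduction, and let $\ell$ be a prime. The following are equivalent:
\begin{enumerate}
\item The condition $(H_{\ell})$ holds.
\item $G^{3}CH_{0}(A^{m}_{L})$ is $\ell$-divisible, for all $m\geq1$ and all finite extensions $L/k$.
\end{enumerate}
If $\ell$ is odd, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{2}
\item $F^{3}CH_{0}(A^{m}_{L})$ is $\ell$-divisible, for all $m\geq1$ and all finite extensions $L/k$.
\end{enumerate}
For every $k$ and every $\ell$, the condition $(H_{\ell})$ fails for some $A$ with purely toric reduction.
\end{thm}

\subsection{Corollaries}
The first corollary makes no assumption on the reduction. The second consists of the two consequences of the conjecture that were predicted in \cite{Ga1}. The third is a case of Colliot-Th\'el\`ene's conjecture.
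\begin{cor}\label{any} For every abelian variety of dimension $g$ over a $p$-adic field, $F^{3}$ is $\ell$-divisible for all primes $\ell>2g+1$, including $\ell=p$.
\end{cor}
\begin{cor}\label{brauer} If $A$ has split multiplicative reduction, the cycle map $CH_{0}(A)/n\rightarrow H^{2g}(A,\Z/n(g))$ is injective for odd $n$. The kernel of $CH_{0}(A)\otimes\Z[\frac12]\rightarrow\Hom(Br(A),\Q/\Z)\otimes\Z[\frac12]$ is the maximal divisible subgroup.
\end{cor}
\begin{cor}\label{ct} If $A$ has split semi-ordinary reduction, its Albanese kernel is the direct sum of a finite group and a divisible group.
\end{cor}
We do not prove Colliot-Th\'el\`ene's conjecture for all abelian varieties. In particular, our arguments say nothing about the $p$-part when $A$ acquires semi-abelian reduction only after a wildly ramified extension.

\subsection{The Method}
The proof of divisibility has three parts. In section 3 we show that symbols with three entries vanish modulo $\ell$. As in \cite{RS} and \cite{GL}, we reduce to the unit filtration and use the projection formula. The new point is an iteration: writing one entry as a norm from a slightly ramified extension moves it up the filtration by some amount, while each of the two others moves down by that amount. In section 4 we prove that $F^{2}=G^{2}$, by replacing closed points with rational points. In section 5 we prove that the filtration $G^{r}$ terminates, using a cycle-theoretic form of Dold's splitting of symmetric powers \cite{Do}. The counterexamples are in section 6. The invariant used there for non-split reduction is a $p$-adic analogue of the count of points on real components in \cite{CTI}.

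\subsection{Notation}
The letter $k$ denotes a finite extension of $\Q_{p}$, with ring of integers $\cO_{k}$ and uniformizer $\pi$. Extensions $L,L',k'$ of $k$ are finite. We write $v_{L}$, $\pi_{L}$ and $U_{L}^{n}$ for the normalized valuation, a uniformizer and the unit filtration of $L$, and $N_{L'/L}$ for the norm on points of a commutative group. For an abelian group $M$ we put $M_{(\ell)}=M\otimes\Z_{(\ell)}$. Analytic spaces are those of Berkovich \cite{Be}.

\vspace{10pt}
\section{Review of Definitions}
\subsection{The two filtrations:}\label{filt}
The Somekawa group $K(k;A,\dots,A)$ is generated by multilinear symbols $\{a_{1},\dots,a_{r}\}_{L/k}$, with $a_{i}\in A(L)$. They are subject to the projection formula and to a reciprocity relation on curves. The group $S_{r}(k;A)$ is obtained by making the symbols symmetric. By \cite[section 3]{Ga1}, the rule $[a]\mapsto\{a,\dots,a\}_{k(a)/k}$ defines a homomorphism $\Phi_{r}:CH_{0}(A)\rightarrow S_{r}(k;A)$, and $F^{r}$ is by definition $\bigcap_{j<r}\ker\Phi_{j}$. The group $G^{r}$ is generated by the cycles
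$$w_{L}(a_{1},\dots,a_{r})=\Tr_{L/k}\big(([a_{1}]-[0])\star\dots\star([a_{r}]-[0])\big),\qquad a_{i}\in A(L).$$
The identity
\begin{equation}\label{add}[a+b]-[0]=([a]-[0])+([b]-[0])+([a]-[0])\star([b]-[0])\end{equation}
shows that $G^{r+1}\subset G^{r}$ and that $w_{L}$ is multilinear modulo $G^{r+1}$. We will use the following facts from \cite[sections 3, 4]{Ga1}.
\begin{enumerate}
\item $G^{r}\subset F^{r}$, the group $F^{2}$ is the Albanese kernel, and $\Phi_{r}(w_{L}(a_{1},\dots,a_{r}))=r!\{a_{1},\dots,a_{r}\}_{L/k}$.
\item The cycles $w_{L}(a_{1},\dots,a_{r})$ satisfy the reciprocity relation already in $CH_{0}(A)$.
\item Both filtrations are preserved by $\res_{k'/k}$ and $\Tr_{k'/k}$.
\end{enumerate}
Since $\Tr_{k'/k}\circ\res_{k'/k}=[k':k]$, the bifiltered group $CH_{0}(A)_{(\ell)}$ is a direct summand of $CH_{0}(A_{k'})_{(\ell)}$ whenever $[k':k]$ is prime to $\ell$.

\subsection{The uniformization:}\label{unif}
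Assume that $A$ has semi-abelian reduction, and let $\cA$ be the identity component of its N\'eron model. The formation of $\cA$ commutes with finite extensions of $k$. We recall Raynaud's uniformization (see \cite{BL}, \cite{BX}). There is an extension
$$0\rightarrow T\rightarrow\widetilde{A}\rightarrow B\rightarrow0$$
of an abelian variety $B$ with good reduction by an unramified torus $T$, and a lattice $\Lambda\subset\widetilde{A}(\overline{k})$, such that $A^{an}=\widetilde{A}^{an}/\Lambda$. Let $Y$ be the cocharacter group of $T$. The valuation embeds $\Lambda$ equivariantly in $Y$ with finite index. The Galois group acts on both lattices through one finite cyclic group $\Gamma$, and the reduction is split when $\Gamma=1$.

For every $L$ there is an exact sequence $\widetilde{A}(L)\rightarrow A(L)\rightarrow H^{1}(L,\Lambda)$ and a decomposition
\begin{equation}\label{dec}\widetilde{A}(L)=\cA(\cO_{L})\oplus\{y(\pi_{L}):\;y\in Y^{\Gal(\overline{k}/L)}\}.\end{equation}
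Norms preserve the first summand. In an unramified extension they are surjective on it, by Lang's theorem.
\begin{defn} We call $A$ \emph{liftable} if it has semi-abelian reduction and $\widetilde{A}(L)\rightarrow A(L)$ is surjective for every $L$.
\end{defn}
Powers and base changes of a liftable abelian variety are liftable. If $(H_{\ell})$ holds, then $A$ becomes liftable over the unramified extension of degree prime to $\ell$ over which $\Gamma$ is an $\ell$-group.

\subsection{Mackey forms:}
Fix a prime $\ell$. Let $M_{1},\dots,M_{r}$ be Mackey functors on the finite extensions of $k$. For us these are subquotients of functors of points of commutative algebraic groups, with their restriction and norm maps. A \emph{Mackey form} is a family of multilinear maps $c_{L}:M_{1}(L)\times\dots\times M_{r}(L)\rightarrow\Z/\ell$ such that
$$c_{L}(a_{1},\dots,N_{L'/L}(a_{i}),\dots,a_{r})=c_{L'}(\res(a_{1}),\dots,a_{i},\dots,\res(a_{r}))$$
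for every $i$ and every $L'/L$. Restricting all the entries multiplies the value by $[L':L]$. To prove that a value is zero, we may therefore pass to any extension of degree prime to $\ell$.

\vspace{10pt}
\section{The vanishing of trilinear forms}
Suppose that $\mu_{\ell}\subset k$. If $\ell=p$ and $\lambda\in\cO_{k}$ divides $1-\zeta_{p}$, we let $U_{\lambda}(L)$ be the image of $\cO_{L}^{\times}\cap(1+\lambda^{p}\cO_{L})$ in $L^{\times}/p$. If $\ell\neq p$, we only allow $\lambda=1$, and we let $U_{1}(L)$ be the image of $\cO_{L}^{\times}$ in $L^{\times}/\ell$. These are Mackey subfunctors of $\Gm/\ell$.

\begin{prop}\label{units} If each of $M_{1},M_{2},M_{3}$ is $\Gm/\ell$ or one of the $U_{\lambda}$, then every Mackey form on $M_{1},M_{2},M_{3}$ is zero.
\end{prop}
\begin{proof} Suppose that $c_{L}(a_{1},a_{2},a_{3})\neq0$. The projection formula gives:
\begin{center}$(\ast)$\quad for $i\neq j$, the class $a_{i}$ is not a norm from $M_{i}(L(a_{j}^{1/\ell}))$.\end{center}
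Call a class $a\in L^{\times}/\ell$ a unit if it is represented by one, and unramified if $L(a^{1/\ell})/L$ is unramified or trivial.\\
\underline{Step 1:} If neither $a_{i}$ nor $a_{j}$ is a unit, then $M_{i}=\Gm/\ell$ and $L(a_{j}^{1/\ell})/L$ is totally ramified. So $a_{i}$ is a unit times a norm from this extension, and we can replace $a_{i}$ by that unit without changing the value. We may thus assume that at least two entries are units.

It follows that no entry $a_{j}$ is unramified. Indeed, some other entry $a_{i}$ is a unit, and the norm of an unramified extension is surjective on every step of the unit filtration, which would contradict $(\ast)$. If $\ell\neq p$, all units are unramified, and the proof is complete.\\
\underline{Step 2:} Let $\ell=p$ and put $m=v_{L}((1-\zeta_{p})^{p})$, a multiple of $p$. Let $a\in L^{\times}/p$ be a class which is not unramified. Put $n(a)=0$ if $a$ is not a unit, and otherwise let $n(a)$ be the largest $n$ such that $a$ is represented in $U_{L}^{n}$. We recall two standard facts (see \cite[chapters I, III]{FV} and \cite[chapters IV, V]{Se}).
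\begin{enumerate}
\item[(a)] For units $a$, the values of $n(a)$ are exactly the integers prime to $p$ with $0<n<m$. In all cases $L(a^{1/p})/L$ is totally ramified, with ramification break $m-n(a)$.
\item[(b)] Let $L'/L$ be cyclic of degree $p$ with break $t>0$, let $n>t$, and put $\psi(n)=pn-(p-1)t$. Then $N_{L'/L}(U_{L'}^{\psi(n)})=U_{L}^{n}$. A character of $\Gal(\overline{k}/L)$ with break $n$ has break at most $\psi(n)$ over $L'$.
\end{enumerate}
Put $\sigma_{i}=v_{L}(\lambda^{p})/m$ if $M_{i}=U_{\lambda}$, and $\sigma_{i}=0$ if $M_{i}=\Gm/p$. This number does not depend on $L$. Define the depths
$$\delta_{i}=\frac{n(a_{i})}{m}-\sigma_{i}\in[0,1),\qquad\delta=\delta_{1}+\delta_{2}+\delta_{3}.$$
If $a_{i}$ is a unit, then $\delta_{i}>0$, because $p$ divides $\sigma_{i}m$ and does not divide $n(a_{i})$. Hence $0<\delta<3$. A totally ramified extension of degree prime to $p$ increases $m$ and does not decrease the depths, so we may assume that $\delta m\geq12$.\\
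\underline{Step 3:} We construct a new nonzero value with larger $\delta$. Say $\delta_{1}$ is the largest depth. Then $a_{1}$ is a unit and $\delta_{1}m$ is an integer $\geq4$.

Let $L'/L$ be any cyclic extension of degree $p$ with break $0<t<\delta_{1}m$, and put $\epsilon=(p-1)t/pm$. Over $L'$ the integer $m$ becomes $pm$. Since $n(a_{1})>t$, fact (b) gives $a_{1}=N_{L'/L}(a_{1}')$ with $a_{1}'\in U_{L'}^{\psi(n(a_{1}))}$, and
$$\frac{\psi(n(a_{1}))}{pm}=\frac{n(a_{1})}{m}-\epsilon>\sigma_{1}.$$
Thus $a_{1}'\in M_{1}(L')$. By $(\ast)$, the extension $L'$ cannot be $L(a_{j}^{1/p})$. Therefore $m-n(a_{j})\geq\delta_{1}m$ for $j=2,3$.

Now choose $t\in\{\delta_{1}m-1,\delta_{1}m-2\}$ prime to $p$. By (a), there is an extension $L'$ with this break. We have
$$c_{L'}(a_{1}',a_{2},a_{3})=c_{L}(a_{1},a_{2},a_{3})\neq0.$$
Two of the new entries are units, so by step 1 none is unramified. The depth of $a_{1}'$ is at least $\delta_{1}-\epsilon$. For $j=2,3$, the break of $a_{j}$ over $L'$ is at most $\psi(m-n(a_{j}))$, so by (a) its depth is at least $\delta_{j}+\epsilon$. The new total depth is therefore at least
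$$\delta+\epsilon\geq\delta+\frac{\delta_{1}}{4}\geq\frac{13}{12}\delta.$$
The condition $\delta m\geq12$ persists, so this step can be repeated indefinitely. This contradicts $\delta<3$.
\end{proof}

\begin{prop}\label{forms} Let $A$ be liftable and let $r\geq3$. Every Mackey form on $r$ copies of $A$ is zero.
\end{prop}
\begin{proof} After fixing all but three entries and taking their field of definition as the base, we may assume that $r=3$. Since $A$ is liftable, it suffices to show that a Mackey form on three copies of $\widetilde{A}$ vanishes on triples whose entries lie in the summands of (\ref{dec}).

If all three entries have the form $y(\pi_{L})$, we pull the form back to $\Gm$ over $L$ and apply proposition \ref{units}. (We may adjoin $\mu_{\ell}$, as this has degree prime to $\ell$.) Otherwise one entry lies in $\cA(\cO_{L})$, and so is a norm from an unramified extension splitting $T$. By the projection formula we may then assume that $T$ is split.

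Let $M'\rightarrow M\rightarrow M''\rightarrow0$ be an exact sequence of Mackey functors. If all Mackey forms vanish with $M'$ or $M''$ in a given position, then they vanish with $M$ in that position. By Hilbert 90, this reduces us to the case where each of the three functors is $\Gm/\ell$ or $B/\ell$.

After an extension of degree prime to $\ell$, the Galois group acts on $B[\ell]\oplus\mu_{\ell}$ through an $\ell$-group. Multiplication by $\ell$ on $B$ is then a composition of isogenies $\phi:B'\rightarrow B''$ with kernel $\mu_{\ell}$, and we may replace $B/\ell$ by the functors $L\mapsto B''(L)/\phi B'(L)$. The Kummer map embeds such a functor in $\Gm/\ell$, compatibly with restrictions and norms. By Lang's theorem its image is $H^{1}_{fl}(\cO_{L},\mathcal{N})$, where $\mathcal{N}$ is the kernel of $\phi$ on the abelian schemes.

If $\ell\neq p$, this image is $U_{1}(L)$. If $\ell=p$, the model $\mathcal{N}$ of $\mu_{p}$ is the kernel of the $p$-th power map from the group scheme of units $1+\lambda x$ to the group scheme of units $1+\lambda^{p}x$, for some $\lambda$ dividing $1-\zeta_{p}$. The image is then $U_{\lambda}(L)$ (see \cite{Ro}). In both cases proposition \ref{units} applies.
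\end{proof}

\vspace{10pt}
\section{The Albanese kernel}
In this section $\ell$ is a fixed prime and $A$ is liftable. We call a class in $CH_{0}(A)$ \emph{split} if, over some unramified extension of degree prime to $\ell$, it is a linear combination of classes of rational points.

\subsection{Two lemmas on curves}
\begin{lem}\label{curve} Let $U$ be a regular integral affine curve, flat and of finite type over $\cO_{k}$. Assume that its special fiber is nonempty and reduced, with geometrically irreducible components. Let $Z\subset U$ be a divisor which is finite and flat over $\cO_{k}$, and let $\gamma:U_{k}\rightarrow A$ be a morphism. Then $\gamma_{\star}[Z_{k}]$ is split.
\end{lem}
\begin{proof} Take a normal projective compactification of $U$ and contract the components of the special fiber that do not meet $U$. This is possible over a henselian base \cite[6.7, Proposition 4]{BLR}. We obtain a normal projective curve $\mathcal{C}\supset U$. Its special fiber $X$ is generically reduced and has no embedded points, so it is reduced. Its components are geometrically irreducible. The divisor $Z$ is Cartier on $\mathcal{C}$, and $\gamma$ extends to $\mathcal{C}_{k}$.

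We pass to an unramified extension of large degree prime to $\ell$, with residue field $\mathbb{F}_{q}$. We claim that $Pic(X)$ is generated by smooth rational points. It is generated by smooth closed points, and so is a quotient of the product of the ray class groups of the normalized components, for fixed moduli $\mathfrak{m}$ supported above the singular points. Let $\chi$ be a character of one of these ray class groups that is trivial on all rational points prime to $\mathfrak{m}$. If $\chi$ were nontrivial in degree zero, Weil's estimate would bound its sum over these points by $O(\sqrt{q})$, with a constant depending only on the genus and on $\deg\mathfrak{m}$. But the sum is $q+O(\sqrt{q})$. So $\chi$ is trivial in degree zero and on a point of degree one. Hence $\chi=1$, which proves the claim.

Smooth rational points of $X$ lift to sections. There is thus a combination $D$ of sections such that $\mathcal{M}=\cO(Z-D)$ is trivial on $X$. Let $S$ be a sum of sections through distinct smooth rational points, with so many on each component that $H^{1}(X,\cO(S)|_{X})=0$. The canonical section of $\cO(S)|_{X}$ lifts to a section of $\mathcal{M}(S)$. The divisor $S'$ of this lift is finite flat and has the same special fiber as $S$, so it is a sum of sections. We conclude that $Z\sim D+S'-S$.
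\end{proof}

We will need to turn analytic maps into algebraic ones, which we do as follows.\\
\textbf{Approximation:} Let $R$ be a finitely generated $\cO_{k}$-algebra, $J$ an ideal containing $\pi$, and $\widehat{R}$ the $J$-adic completion. Let $\mathfrak{a}\subset R$ be an ideal with $R/\mathfrak{a}=\widehat{R}/\mathfrak{a}\widehat{R}$. Given $\widehat{\gamma}\in A(\widehat{R}[1/\pi])$, there are an \'etale map $R\rightarrow R'$, bijective modulo $J$, and a point $\gamma\in A(R'[1/\pi])$ having the same image as $\widehat{\gamma}$ in $A((R/\mathfrak{a})[1/\pi])$.

Indeed, the points of $A$ with this prescribed restriction form a functor on $R$-algebras that commutes with filtered colimits. Since $R$ is excellent, the Artin-Popescu theorem \cite[Tag 0AH5]{St} shows that such a functor has a point over the henselization along $J$ as soon as it has one over $\widehat{R}$. We recall also that an analytic map from an affinoid space to $A^{an}$ is the same as a point of $A$ with values in the affinoid algebra.

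\begin{lem}\label{line} Let $f\in\cO_{k}[t]$ be monic, let $C_{0}=\Spec k[t,1/f]$, and let $\widehat{\gamma}:C_{0}^{an}\rightarrow A^{an}$ be an analytic map. If $h\in k(t)$ takes the value $1$ at every point of $\mathbb{P}^{1}\setminus C_{0}$, then $\widehat{\gamma}_{\star}(\dv(h))\in nCH_{0}(A)$ for every $n\geq1$.
\end{lem}
\begin{proof} Let $V$ be the affinoid domain $\{|\pi^{M}t|\leq1,\;|f|\geq|\pi^{M}|\}$. For large $M$ it contains the support of $D=\dv(h)$, and $|h-1|<|n|^{2}$ on its Shilov boundary. Apply approximation to $R=\cO_{k}[\pi^{M}t,\pi^{M}/f]$, with $J=(\pi)$ and with $\mathfrak{a}$ the ideal of the closure of the support of $D$. We obtain a smooth projective curve $C\rightarrow\mathbb{P}^{1}$ containing $V$ as an affinoid domain, and a morphism $\gamma:C\rightarrow A$ that agrees with $\widehat{\gamma}$ on the support of $D\subset V$. It suffices to show that $D$ is divisible by $n$ in $Pic(C)$.

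On the open set $W=\{|h-1|<|n|^{2}\}$ of $C^{an}$, the binomial series gives an $n$-th root of $h$. The topological boundary of $V$ in $C^{an}$ is its Shilov boundary, which lies in $W$. So $V\cup W$ and $C^{an}\setminus V$ form an open cover whose overlap is contained in $W$. The bundle $\cO(D)$ is obtained by gluing trivial bundles on these two sets by means of $h$. It is therefore the $n$-th power of the bundle glued by $h^{1/n}$, which is algebraic by GAGA.
\end{proof}

\subsection{Generation by rational points}
\begin{prop}\label{rational} Let $a\in A(L)$. The class $\Tr_{L/k}[a]$ is split in each of the following cases:
\begin{enumerate}
\item $L/k$ is totally ramified.
\item $L/k$ is unramified and $a\in\cA(\cO_{L})$.
\end{enumerate}
\end{prop}
\begin{proof} (1) We may assume that $L\neq k$. By (\ref{dec}), $a=a_{0}+y(\pi_{L})$, where $a_{0}\in\cA(\cO_{L})$. The cocharacter $y$ is defined over $k$, because $T$ is unramified and $L/k$ is totally ramified.

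Let $R=\cO_{k}[t,t']/(tt'-\pi)$ and $J=(t,t')$. Let $\mathfrak{a}$ be the kernel of the surjection $R\rightarrow\cO_{L}$ that sends $t$ to $\pi_{L}$. The cocharacter $y$ defines an analytic map from the annulus $|\pi|\leq|t|\leq1$ to $A^{an}$. By base change this gives a point of $A(\widehat{R}[1/\pi])$ that restricts to $y(\pi_{L})$. Since $\cA$ is smooth, $a_{0}$ lifts to $\cA(\widehat{R})$. The sum of these two points restricts to $a$.

By approximation, we obtain an \'etale neighbourhood $U$ of the node $t=t'=0$, with trivial residue extension, and a morphism $\gamma:U_{k}\rightarrow A$. The curve $U$ contains $Z=\Spec\cO_{L}$, and $\gamma|_{Z_{k}}=a$. We shrink $U$ until it is connected and its special fiber consists of the two components through the node. These are smooth and have a rational point, so they are geometrically irreducible. Now lemma \ref{curve} applies.

(2) The point $a$, together with a generator of the $\cO_{k}$-algebra $\cO_{L}$, embeds the finite \'etale scheme $Z=\Spec\cO_{L}$ in the quasi-projective scheme $\cA\times\mathbb{A}^{1}$. We apply Bertini's theorem \cite{AK} over the maximal prime-to-$\ell$ extension of the residue field. It gives $g=\dim A$ hypersurfaces of large degree which contain the special fiber of $Z$ and cut out a smooth, geometrically irreducible curve in the special fiber. They are defined over a finite extension of degree prime to $\ell$, and they lift to hypersurfaces containing $Z$. Lemma \ref{curve} applies to a smooth connected affine neighbourhood of $Z$ in the intersection of these lifts.
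\end{proof}

Applying part (1) over the maximal unramified subextension of the residue field of a closed point, we obtain the following.
\begin{cor}\label{unram} The $\Z_{(\ell)}$-module $CH_{0}(A)_{(\ell)}$ is generated by the classes $\Tr_{L/k}[a]$, with $L/k$ unramified and $a\in A(L)$.
\end{cor}

\begin{prop}\label{F2} We have $F^{2}_{(\ell)}=G^{2}_{(\ell)}$.
\end{prop}
\begin{proof} \underline{Step 1:} Put $Q_{k}=(F^{2}/G^{2})_{(\ell)}$. By (\ref{add}), the formula
$$\nu(z)=z-\deg(z)[0]-([\alb(z)]-[0])$$
defines a homomorphism $\nu:CH_{0}(A)\rightarrow Q_{k}$, where $\alb(z)\in A(k)$ is the sum of the points of $z$. It commutes with restriction, it kills rational points, and its image generates $Q_{k}$. The map $Q_{k}\rightarrow Q_{k'}$ is injective when $[k':k]$ is prime to $\ell$, so $\nu$ kills all split classes.

For $a\in A(L)$ put $\nu_{L/k}(a)=\nu(\Tr_{L/k}[a])$. This is additive in $a$, and for $L'/L/k$ we have
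$$\nu_{L'/k}(a)=\Tr_{L/k}(\nu_{L'/L}(a))+\nu_{L/k}(N_{L'/L}(a)).$$
By proposition \ref{rational}, $\nu_{L/k}$ vanishes identically when $L/k$ is totally ramified, and it vanishes on $\cA(\cO_{L})$ for every $L$. In view of (\ref{dec}), it remains to show that $\nu_{L/k}(y(\pi))=0$ when $L\neq k$ is unramified and $y$ is a cocharacter defined over $L$.

If $T$ is split, then $y(\pi)\in A(k)$ and this is clear. So $Q_{k}=0$ in the split case. By restriction and trace, in general $Q_{k}$ is killed by the order $n$ of $\Gamma$.\\
\underline{Step 2:} Write $\cO_{L}=\cO_{k}[\theta]$, and let $f$ be the minimal polynomial of $\theta$, of degree $d$. The map
$$t\longmapsto\prod_{\tau\in\Gal(L/k)}(\tau y)(t-\tau\theta)$$
from $C_{0}=\Spec k[t,1/f]$ to $T$ is defined over $k$. Let $\widehat{\gamma}:C_{0}^{an}\rightarrow A^{an}$ be the induced analytic map.

The element $f(\theta-\pi)(\theta-\pi^{-1})$ is a unit of $\cO_{L}$. Choose a monic polynomial $f_{1}\in\cO_{k}[t]$ of degree $d+1$ whose value at $\theta$ is this unit, and put
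$$h=\frac{f(t-\pi)\,(t-\pi^{-1})}{f_{1}(t)}.$$
This function takes the value $1$ at $\theta$ and at $\infty$. By lemma \ref{line}, $\nu(\widehat{\gamma}_{\star}\dv(h))\in nQ_{k}=0$.

We compute the same element term by term. The zero $\pi^{-1}$ is rational and contributes nothing. At a root of $f_{1}$ all the $t-\tau\theta$ are units, so its image is an integral point of $\cA$, which also contributes nothing. The remaining zero is $t=\theta+\pi$. Its residue field is $L$, and its image lies in $y(\pi)+\cA(\cO_{L})$. Hence $\nu_{L/k}(y(\pi))=0$.
\end{proof}

\vspace{10pt}
\section{Properties of the Filtration}
\subsection{The finiteness of the filtration $G^{r}$}
\begin{lem}\label{dold} Let $C$ be a smooth, projective, geometrically connected curve of genus $g_{C}$ over $L$. Let $\gamma:C\rightarrow A_{L}$ send a point $x_{0}\in C(L)$ to $0$. If $r>2g_{C}$ and $x_{1},\dots,x_{r}\in C(L)$, then
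$$([\gamma x_{1}]-[0])\star\dots\star([\gamma x_{r}]-[0])=0\quad\text{in }CH_{0}(A_{L}).$$
\end{lem}
\begin{proof} Let $C^{(j)}$ be the $j$-th symmetric power of $C$. Define $\tau_{j}:Z_{0}(C^{(r)})\rightarrow Z_{0}(A_{L})$ by pulling back along the finite flat map $C^{(j)}\times C^{(r-j)}\rightarrow C^{(r)}$, and then pushing forward along the map to $A_{L}$ that sums $\gamma$ over the first factor. These maps respect rational equivalence.

The combination $P=\sum_{j=0}^{r}(-1)^{r-j}\tau_{j}$ sends a geometric point $x_{1}+\dots+x_{r}$ to the product in the statement, already at the level of cycles. So $P$ kills all cycles supported on $x_{0}+C^{(r-1)}$. These cycles generate $CH_{0}(C^{(r)})$, because $C^{(r-1)}$ and $C^{(r)}$ are both projective bundles over the Jacobian. Hence $P=0$ on $CH_{0}(C^{(r)})$.
\end{proof}

\begin{prop}\label{nil} If $A$ is liftable, then $G^{N}_{(\ell)}=0$ for some $N$.
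\end{prop}
\begin{proof} The group $G^{N}$ is the image of a homomorphism $CH_{0}(A^{N})\rightarrow CH_{0}(A)$, namely the alternating sum of the push-forwards by the partial sum maps. By corollary \ref{unram} for $A^{N}$, it suffices to find $N$ such that $w_{L}(a_{1},\dots,a_{N})=0$ for all unramified $L$ with sufficiently large residue field $\kappa_{L}$.

Choose \'etale coordinates on $\cA$ along the zero section. The coordinate axes give smooth connected curves $U_{1},\dots,U_{g}\subset\cA$ over $\cO_{k}$ that contain the zero section. The sum map $U_{1}\times\dots\times U_{g}\rightarrow\cA$ is \'etale on a connected neighbourhood $W$ of the origin in the special fiber, and $W$ is geometrically irreducible.

Let $H\subset A(L)$ be the subgroup generated by the $U_{i}(\cO_{L})$. By Hensel's lemma, $H$ contains every point of $\cA(\cO_{L})$ whose reduction lies in the image of $W(\kappa_{L})$. By the Lang-Weil estimate, this image has density bounded below in $\cA(\kappa_{L})$ once $\kappa_{L}$ is large. Since $L$ is unramified, the index of $\cA(\cO_{L})$ in $A(L)$ is bounded. So the index of $H$ is bounded independently of $L$.

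Thus $A(L)$ is generated by the points of $g$ fixed curves through $0$, together with a bounded number of further points. By Bertini's theorem, each of these further points lies with $0$ on a smooth, geometrically connected curve of bounded genus. By lemma \ref{dold}, the classes $[x]-[0]$, for $x$ running over the $L$-points of any one of these curves, generate an ideal of $(CH_{0}(A_{L}),\star)$ that is nilpotent of bounded index. By (\ref{add}), the sum of these ideals contains $[a]-[0]$ for every $a\in A(L)$. This sum is nilpotent of bounded index, as required.
\end{proof}

\subsection{Divisibility Results}
\begin{thm}\label{main} Let $A$ be an abelian variety of dimension $g$ over $k$, having semi-abelian reduction and satisfying $(H_{\ell})$. Then:
\begin{enumerate}
\item $F^{2}_{(\ell)}=G^{2}_{(\ell)}$, and for every $r\geq1$ the cycles $w_{L}$ define a surjection $S_{r}(k;A)_{(\ell)}\rightarrow(G^{r}/G^{r+1})_{(\ell)}$.
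\item $G^{r}$ is $\ell$-divisible for $r\geq3$, and $G^{g+1}_{(\ell)}=0$.
\item $2F^{3}_{(\ell)}\subset G^{3}_{(\ell)}$.
\end{enumerate}
\end{thm}
\begin{proof} The variety $A$ becomes liftable over an extension of degree prime to $\ell$. By section \ref{filt}, propositions \ref{F2} and \ref{nil} therefore hold for $A$ over every $L$. Proposition \ref{forms} also holds for $A$, since a value of a Mackey form can be computed over such an extension.

(1) It remains to check the projection formula. For $a\in A(L')$, the cycle
$$\Tr_{L'/L}([a]-[0])-([N_{L'/L}(a)]-[0])$$
lies in the Albanese kernel of $A_{L}$, hence in $G^{2}CH_{0}(A_{L})_{(\ell)}$. Multiply it by $([a_{2}]-[0])\star\dots\star([a_{r}]-[0])$, with $a_{i}\in A(L)$, and take the trace to $k$. The result lies in $G^{r+1}_{(\ell)}$, which is the required formula. Multilinearity, symmetry and reciprocity hold by section \ref{filt}.

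(2) By (1), a homomorphism $G^{r}/G^{r+1}\rightarrow\Z/\ell$ defines a Mackey form on $r$ copies of $A$. For $r\geq3$ this form is zero by proposition \ref{forms}, so $G^{r}/G^{r+1}$ is $\ell$-divisible. Proposition \ref{nil} now shows that $G^{r}$ itself is $\ell$-divisible.

If $g=1$, then $G^{2}\subset F^{2}=0$. For $g\geq2$, it remains to see that $G^{g+1}$ has finite exponent. Let $K$ be the function field of $A^{g+1}$. By Bloch's theorem \cite{Bl}, the product $([a_{1}]-[0])\star\dots\star([a_{g+1}]-[0])$ attached to the generic point vanishes over $\overline{K}$. It is therefore killed in $CH_{0}(A_{K})$ by some integer $M\geq1$. By specialization to the closed points of $A^{g+1}$, the integer $M$ kills $G^{g+1}$.

(3) The composition of $\Phi_{2}$ with the surjection in (1) is multiplication by $2$ on $(G^{2}/G^{3})_{(\ell)}$, as one checks on generators. The group $F^{3}_{(\ell)}$ is contained in $G^{2}_{(\ell)}$ and is killed by $\Phi_{2}$.
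\end{proof}

\begin{proof}[Proof of theorem \ref{split}] In the split case $(H_{\ell})$ holds for every $\ell$, so the assertions of theorem \ref{main} hold integrally. The subgroup $G^{3}$ of $F^{3}$ is divisible, hence a direct summand.
\end{proof}

\begin{proof}[Proof of the corollaries] For corollary \ref{any}, recall that $A$ acquires semi-abelian reduction over a minimal extension of $k^{nr}$, whose degree has no prime factor larger than $2g+1$ (see \cite{SZ}). This extension comes from a totally ramified extension of $k$ of the same degree. Over the latter, $\Gamma$ is a finite subgroup of $GL_{g}(\Z)$, so its order has no prime factor larger than $g+1$. Thus $A$ has split semi-abelian reduction over an extension of degree prime to $\ell$, and theorem \ref{split} applies.

For corollary \ref{brauer}, we use two results of \cite[section 6]{Ga1}, both of which rest on a theorem of Yamazaki \cite{Ya}. After inverting $2$, the kernel of the cycle map is the image of $F^{3}$. Likewise, the kernel of the Brauer-Manin map is the preimage in $F^{2}$ of the maximal divisible subgroup of $F^{2}/F^{3}$. By theorem \ref{split}, the first kernel is zero and the second is divisible. The second contains every divisible subgroup, because $Br(A)$ is a torsion group.

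For corollary \ref{ct}, the group $F^{2}/G^{3}$ is a quotient of $K(k;A,A)$ by theorem \ref{main}. By \cite[Theorem 4.5]{RS}, the latter is the direct sum of a finite and a divisible group. As $G^{3}$ is divisible, $F^{2}$ has a divisible subgroup of finite index.
\end{proof}

\vspace{10pt}
\section{The Counterexamples}
\subsection{The prime $2$}
\begin{proof}[Proof of proposition \ref{two}] Let $E$ be the Tate curve $\Gm/\pi^{2\Z}$ and let $A=E\times E$. Squaring defines an isogeny $\Gm/\pi^{\Z}\rightarrow E$ with kernel $\mu_{2}$, and hence a class $\xi\in H^{1}(E,\mu_{2})$. Its value at the point $t$ is the class of $t$ modulo squares. The Brauer class $\alpha=pr_{1}^{\star}\xi\cup pr_{2}^{\star}\xi$ is killed by $2$, and its value at $(t,t')$ is the Hilbert symbol of $t$ and $t'$.

Choose a unit $u$ such that $k(\sqrt{u})$ is the unramified quadratic extension. Put $a=(\pi,1)$, $b=(1,u)$ and $w=w_{k}(a,b)\in F^{2}$. The pairing of $w$ with $\alpha$ is the Hilbert symbol of $\pi$ and $u$, which is nontrivial. So $w\notin2CH_{0}(A)$. On the other hand $2a=0$, so that $\Phi_{2}(w)=2\{a,b\}_{k/k}=0$ and $w\in F^{3}$.
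\end{proof}

\subsection{The non-split case}
Let $A$ have semi-abelian reduction and put $\Sigma=(Y\otimes\mathbb{R})/\Lambda$. The valuation on $\widetilde{A}$ induces a continuous, Galois equivariant map $\trop:A_{\mathbb{C}_{p}}^{an}\rightarrow\Sigma$, which is a homomorphism on $\mathbb{C}_{p}$-points \cite[6.5]{Be}. The fixed locus $\Sigma^{\Gamma}$ is a closed subgroup of $\Sigma$, and
$$\pi_{0}(\Sigma^{\Gamma})=H^{1}(\Gamma,\Lambda)=H^{1}(k,\Lambda).$$
Let $z$ be a zero cycle on $A$. Its tropicalization $\trop(z_{\overline{k}})$ is a $\Gamma$-invariant zero cycle on $\Sigma$. We record the degrees of its restrictions to the components of $\Sigma^{\Gamma}$, modulo $\ell$. This gives an element $\theta(z)$ of the group ring $\Z/\ell[\pi_{0}(\Sigma^{\Gamma})]$.

\begin{prop}\label{smith} If $\Gamma$ is an $\ell$-group, then $\theta$ factors through $CH_{0}(A)$.
\end{prop}
\begin{proof} The same recipe defines a function $\theta$ on the space $(\Sym^{n}\Sigma)^{\Gamma}$ of invariant effective cycles of degree $n$. We claim that this function is locally constant. Let $z'$ be an invariant cycle close to $z$. Points of $z'$ near a non-fixed point of $z$ are not fixed. Now let $s$ be a fixed point of $z$, of multiplicity $e$. A small invariant ball around $s$ meets only one component of $\Sigma^{\Gamma}$ and contains $e$ points of $z'$, counted with multiplicity. Those that are not fixed come in orbits of size divisible by $\ell$, so the number of fixed ones is $e$ modulo $\ell$. This proves the claim.

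Let $C$ be a smooth projective curve mapping to $A$, and let $h:C\rightarrow\mathbb{P}^{1}$ be finite of degree $n$. The fibers of $h$ define a morphism $\mathbb{P}^{1}\rightarrow\Sym^{n}A$. Tropicalizing, we obtain a continuous equivariant map
$$(\mathbb{P}^{1}_{\mathbb{C}_{p}})^{an}\longrightarrow(A_{\mathbb{C}_{p}}^{n})^{an}/\mathfrak{S}_{n}\longrightarrow\Sym^{n}\Sigma.$$
The segment from $0$ to $\infty$ is fixed pointwise by the Galois group, so it is sent to a path in $(\Sym^{n}\Sigma)^{\Gamma}$. Hence $\theta$ takes the same value on the fibers of $h$ over $0$ and over $\infty$.
\end{proof}

\begin{proof}[Proof of theorem \ref{criterion}] The condition $(H_{\ell})$ passes to $A_{L}^{m}$. By theorem \ref{main}, it therefore implies (2), and it implies (3) when $\ell$ is odd.

Suppose that $(H_{\ell})$ fails. Restriction to a Sylow subgroup is injective on the $\ell$-primary part of cohomology. So after a finite extension we may assume that $\Gamma$ is an $\ell$-group and that $\Pi=\pi_{0}(\Sigma^{\Gamma})$ is nonzero. Choose a torsion point $s\in\Sigma^{\Gamma}$ whose class $\overline{s}\in\Pi$ is nonzero. It lies in $\frac{1}{e}Y/\Lambda$ for some $e\geq1$.

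Over a totally ramified extension $L$ of degree $e$, the group $\Gamma$ is unchanged, and $\frac{1}{e}Y/\Lambda$ is the component group of the N\'eron model \cite{BX}. By Lang's theorem, there is a point $a\in A(L)$ with $\trop(a)=s$. Consider the cycle
$$w=([(a,0,0)]-[0])\star([(0,a,0)]-[0])\star([(0,0,a)]-[0])\in G^{3}CH_{0}(A_{L}^{3}).$$
Its image under $\theta$ is $([\overline{s}]-[0])^{\otimes3}$, a nonzero element of $\Z/\ell[\Pi^{3}]$. By proposition \ref{smith}, $w\notin\ell CH_{0}(A_{L}^{3})$. Since $G^{3}\subset F^{3}$, both (2) and (3) fail.

Finally, let $k'/k$ be unramified of degree $\ell$ and let $E$ be a Tate curve over $k$. Let $A$ be the kernel of the norm map from the Weil restriction of $E_{k'}$ to $E$. It has purely toric reduction, and its lattice $\Lambda$ is the augmentation ideal of $\Z[\Z/\ell]$. Hence $H^{1}(k,\Lambda)=\Z/\ell$, and $(H_{\ell})$ fails.
\end{proof}

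\begin{rem} The same construction on $A_{L}^{r}$ shows that $F^{r}$ need not be contained in $\ell CH_{0}$, however large $r$ is. Since $F^{3}$ is orthogonal to the Brauer group \cite[section 6]{Ga1}, these cycles lie in the kernel of the Brauer-Manin pairing without being divisible. So the word ``split'' cannot be removed from corollary \ref{brauer}.
\end{rem}

\begin{thebibliography}{99}
\bibitem{AK} A. Altman, S. Kleiman, \emph{Bertini theorems for hypersurface sections containing a subscheme}, Comm. Algebra 7 (1979).
\bibitem{Be} V. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Amer. Math. Soc., 1990.
\bibitem{Bl} S. Bloch, \emph{Some elementary theorems about algebraic cycles on abelian varieties}, Invent. Math. 37 (1976).
\bibitem{BL} S. Bosch, W. L\"utkebohmert, \emph{Degenerating abelian varieties}, Topology 30 (1991).
\bibitem{BLR} S. Bosch, W. L\"utkebohmert, M. Raynaud, \emph{N\'eron models}, Springer, 1990.
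\bibitem{BX} S. Bosch, X. Xarles, \emph{Component groups of N\'eron models via rigid uniformization}, Math. Ann. 306 (1996).
\bibitem{CT} J.-L. Colliot-Th\'el\`ene, \emph{L'arithm\'etique du groupe de Chow des z\'ero-cycles}, J. Th\'eor. Nombres Bordeaux 7 (1995).
\bibitem{CTI} J.-L. Colliot-Th\'el\`ene, F. Ischebeck, \emph{L'\'equivalence rationnelle sur les cycles de dimension z\'ero des vari\'et\'es alg\'ebriques r\'eelles}, C. R. Acad. Sci. Paris 292 (1981).
\bibitem{Do} A. Dold, \emph{Decomposition theorems for $S(n)$-complexes}, Ann. of Math. 75 (1962).
\bibitem{FV} I. Fesenko, S. Vostokov, \emph{Local fields and their extensions}, second edition, Amer. Math. Soc., 2002.
\bibitem{Ga1} E. Gazaki, \emph{On a filtration of $CH_{0}$ for an abelian variety}, Compos. Math. 151 (2015); arXiv:1305.6284.
\bibitem{Ga2} E. Gazaki, \emph{Some results about zero-cycles on abelian and semi-abelian varieties}, arXiv:1805.05496.
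\bibitem{Ga3} E. Gazaki, \emph{Filtrations of the Chow group of zero-cycles on abelian varieties and behavior under isogeny}, arXiv:2210.14372.
\bibitem{GL} E. Gazaki, I. Leal, \emph{Zero cycles on a product of elliptic curves over a $p$-adic field}, Int. Math. Res. Not. (2022).
\bibitem{RS} W. Raskind, M. Spiess, \emph{Milnor $K$-groups and zero-cycles on products of curves over $p$-adic fields}, Compos. Math. 121 (2000).
\bibitem{Ro} L. Roberts, \emph{The flat cohomology of group schemes of rank $p$}, Amer. J. Math. 95 (1973).
\bibitem{SS} S. Saito, K. Sato, \emph{A finiteness theorem for zero-cycles over $p$-adic fields}, Ann. of Math. 172 (2010).
\bibitem{Se} J.-P. Serre, \emph{Local fields}, Springer, 1979.
\bibitem{SZ} A. Silverberg, Yu. Zarhin, \emph{Subgroups of inertia groups arising from abelian varieties}, J. Algebra 209 (1998).
\bibitem{St} The Stacks Project Authors, \emph{The Stacks Project}.
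\bibitem{Ya} T. Yamazaki, \emph{On Chow and Brauer groups of a product of Mumford curves}, Math. Ann. 333 (2005).
\end{thebibliography}

\end{document}
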